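# A short proof of the double exponential bound in Brauer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chapman–Prendiville bound for monochromatic arithmetic progressions with the same colour as their common difference, with the same explicit constants. We regard each colour class as a set of forbidden common differences and increase its independence ratio. This quantity is monotone under inclusion, so one colour can be treated with no attention to the others. The only deep input is the one that both earlier proofs use, Gowers' local inverse theorem.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$. Brauer [1] proved that if $N$ is large in terms of $k$ and $r$, then every $r$-colouring of $[N]$ contains a monochromatic configuration
$$d,\quad x,\quad x+d,\quad \dots,\quad x+(k-1)d. \tag{1}$$
We give a new proof of the following quantitative form.

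**Theorem 1** (Chapman–Prendiville [3, Theorem 1.1]). *Let $k,r\ge 2$ and $C=2^{2^{k+10}}$. If*
$$N\ge 2^{2^{r^{C}}},$$
*and in particular if $N\ge\exp\exp(r^C)$, then every $r$-colouring of $[N]$ contains a monochromatic configuration (1).*

The case $k=1$ is trivial.

### Previous work

Gowers [5] proved a bound of this shape for van der Waerden's theorem. His density theorem and its improvements [6, 7] do not apply directly to (1), since the odd numbers contain no such configuration. Cwalina and Schoen [4] observed that Gowers' bound gives a tower of height $O(r)$ for (1).

Theorem 1 was proved in [3]. Independently, Sanders [8] obtained $\exp\exp(r^{O(1)})$ for every partition regular linear system, without an explicit exponent. To my knowledge these are the only proofs for general $k$, and [3] is the simpler of the two.

Both proofs use Gowers' local inverse theorem to increase a sum over the colour classes $A_i$, a scheme that appears over finite fields in Shkredov [10]. In [3] the sum is
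$$\sum_{i=1}^r\ \max_a \frac{|A_i\cap(a+\{q,2q,\dots,Mq\})|}{M}.$$
These terms can decrease when one passes to a subprogression, so a gain for one colour must be weighed against losses for all the others. For this, [3] needs:

- an approximate preservation estimate (Lemma 3.7 and Corollary 3.8);
- a procedure for shortening progressions without losing density (Lemma 3.9);
- an iteration balancing the two, which makes all colours uniform at once on suitable translates (Lemma 3.10).

### What is new

We replace the density of a colour class by its *independence ratio*: the best density of an arbitrary set of integers with no $k$-term progression whose *difference* lies in that class. Passing to a subprogression only removes forbidden differences, so no colour can lose anything.

All four statements listed above then become unnecessary. In their place is the observation that a progression-free set can be repeated periodically (Lemma 2). This observation both starts the increment argument and completes each step. The analytic work reduces to one proposition about one set, with no reference to colourings.

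The independence ratio is an old notion: for $k=2$ it is Motzkin's density of sets with missing differences [2]. The new point is its use as the quantity to be incremented. The closest idea I know is in Sanders' recent work on single equations [9]. He obtains monotonicity by minimising the maximal translate density over all probability measures on a Bohr set. Raising that quantity requires an increment for all those measures at once, whereas a single progression suffices here.

We use two results without proof: Bertrand's postulate and Gowers' local inverse theorem, stated in Section 3. Both are also used in [3] and [8].

## 2. The independence ratio

Fix $k\ge2$ and put
$$K=2^{\,k+2^{k+9}}.$$
A *homogeneous progression* is a set $u[n]=\{u,2u,\dots,nu\}$, where $u$ and $n$ are positive integers.

Let $D$ be a set of positive integers. Call $S\subset\mathbb Z$ **$D$-free** if it contains no $k$-term arithmetic progression with common difference in $D$. Thus a set $A$ contains no configuration (1) exactly when $A$ is $A$-free.

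The **independence ratio** $\alpha(D)$ is the largest number such that every finite $X\subset\mathbb Z$ has a $D$-free subset of size at least $\alpha(D)|X|$. Clearly $0\le\alpha(D)\le1$, and
$$D'\subset D\quad\Longrightarrow\quad\alpha(D')\ge\alpha(D). \tag{2}$$

**Lemma 2.** *If $D\subset u[m]$, and $S\subset a+u[\ell]$ is $D$-free, then*
$$\alpha(D)\ge\frac{|S|}{\ell+m}.$$

*Proof.* Consider the union of translates of $S$
$$S^*=S+\{0,1,\dots,u-1\}+u(\ell+m)\mathbb Z .$$
Two points from different translates are either incongruent modulo $u$ or more than $um$ apart. So the translates are disjoint, and a progression in $S^*$ with difference in $D$ stays inside one of them. Hence $S^*$ is a periodic $D$-free set of density $|S|/(\ell+m)$. By averaging over a period, some translate of $S^*$ contains at least this proportion of any given finite set $X$. ∎

The next proposition is proved in Section 4.

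**Proposition 3.** *Let $s\ge2$ be an integer, let $E=4s^{5kK}$, and let $M\ge 2E$ be an integer. Let $H$ be a homogeneous progression of length $M^E$, and suppose that $D\subset H$ satisfies*
$$|D|\ge |H|/s\qquad\text{and}\qquad\alpha(D)\ge 1/s .$$
*Then there is a homogeneous progression $H'\subset H$ of length $M$ such that*
$$\alpha(D\cap H')\ge\alpha(D)+1/E .$$

**Proof of Theorem 1.** Take $s=2r$, let $E$ be as in Proposition 3, and put $t=rE+2$. Since $r\ge2$, we have $E\le r^{11kK}$. Also $33k2^k\le 2^{2^{k+9}}$, so $33kK\le C$. Therefore
$$t\log_2E\le E^3\le r^{33kK}\le r^C,$$
which shows that $N\ge 2^{E^t}$.

Suppose that $[N]=A_1\cup\dots\cup A_r$, where each $A_i$ is $A_i$-free. Put
$$\Phi(H)=\sum_{i=1}^r\alpha(A_i\cap H)\in[0,r].$$
Starting from $H_t=[2^{E^t}]$, we construct homogeneous progressions $H_t\supset H_{t-1}\supset\dots\supset H_1$ with $|H_j|=2^{E^j}$.

Given $H_{j+1}$ with $j\ge1$, choose $i$ so that $D=A_i\cap H_{j+1}$ has at least $|H_{j+1}|/r$ elements. The set $D$ is $D$-free, so Lemma 2 with $S=D$ and $\ell=m=|H_{j+1}|$ gives $\alpha(D)\ge1/(2r)$. Let $H_j$ be the progression given by Proposition 3 with $M=2^{E^j}\ge2E$.

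On passing from $H_{j+1}$ to $H_j$, the $i$th term of $\Phi$ increases by at least $1/E$. By (2), no other term decreases. Hence $\Phi(H_1)\ge(t-1)/E>r$, a contradiction. ∎

## 3. Gowers norms

Let $p$ be a prime. We identify $\mathbb Z_p=\mathbb Z/p\mathbb Z$ with $[p]$ and write $\mathbb E$ for the uniform average. For $f:\mathbb Z_p\to\mathbb R$, put $\Delta_hf(x)=f(x)f(x+h)$ and $f(P)=\sum_{x\in P}f(x)$. The Gowers norms are defined by
$$\|f\|_{U^1}=|\mathbb E f|,\qquad \|f\|_{U^m}^{2^m}=\mathbb E_h\|\Delta_hf\|_{U^{m-1}}^{2^{m-1}}\quad(m\ge2).$$

**Gowers' local inverse theorem** [5, Theorem 18.1]. *Let $T\subset[p]$, let $f=1_T-|T|/p$, and let $0<\varepsilon\le1/2$. Suppose that $\|f\|_{U^k}>\varepsilon$, and put $\beta=\varepsilon^K$. Then $[p]$ has a partition $\mathcal P$ into at most $p^{1-\beta}$ arithmetic progressions of integers such that*
$$\sum_{P\in\mathcal P}|f(P)|\ge\beta p .$$

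In Gowers' terminology, $T$ fails to be $\varepsilon^{2^k}$-uniform of degree $k-1$, and his constant is $(\varepsilon^{2^k})^{2^{2^{k+9}}}=\varepsilon^K$. The theorem is quoted with the same constants in [3, §3.1].

We also need the standard generalised von Neumann inequality, which goes back to [5]. We include its proof.

**Lemma 4.** *Let $m\ge1$, let $\psi_0,\dots,\psi_m$ be pairwise linearly independent linear forms on $\mathbb Z_p^2$, and let $f_0,\dots,f_m:\mathbb Z_p\to[-1,1]$. Then*
$$\Big|\mathbb E_z\prod_{j=0}^m f_j(\psi_j(z))\Big|\le\|f_0\|_{U^m}.$$

*Proof.* Call the average $\Lambda$ and induct on $m$. If $m=1$, then $\Lambda=(\mathbb Ef_0)(\mathbb Ef_1)$.

If $m\ge2$, choose $v$ with $\psi_m(v)=0$ and $\psi_0(v)=1$, and put $F(z)=\prod_{j<m}f_j(\psi_j(z))$. Then $\Lambda=\mathbb E_z\, f_m(\psi_m(z))\,\mathbb E_hF(z+hv)$. By Cauchy–Schwarz, the induction hypothesis and Jensen's inequality,
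$$\Lambda^2\le\mathbb E_h\mathbb E_z F(z)F(z+hv)=\mathbb E_h\mathbb E_z\prod_{j<m}(\Delta_{h\psi_j(v)}f_j)(\psi_j(z))\le\mathbb E_h\|\Delta_hf_0\|_{U^{m-1}}\le\|f_0\|_{U^m}^2 .$$
∎

## 4. Proof of Proposition 3

Write $H=u[n]$ with $n=M^E$, and write $D=uB$, so that $B\subset[n]$ and $|B|\ge n/s$. Choose a prime $p$ with
$$2ks^kn<p<4ks^kn .$$
The definition of $\alpha(D)$, applied to $X=u[p]$, gives a $B$-free set $T\subset[p]$ of density
$$\tau=|T|/p\ge\alpha(D)\ge1/s .$$
Put $f=1_T-\tau$. We show that $T$ is not uniform, find a progression on which it is denser, and apply Lemma 2 to that piece of $T$.

**Step 1: $T$ is not uniform.** Let $d\in B$ and $x\in[p]$. Since $T$ is $B$-free, the progression $x,x+d,\dots,x+(k-1)d$ can lie in $T$ modulo $p$ only if $x+(k-1)d>p$. This holds for at most $kn$ values of $x$. Averaging over $x,d\in\mathbb Z_p$, we get
$$\mathbb E_{x,d}\,1_B(d)\Big(\tau^k-\prod_{j=0}^{k-1}1_T(x+jd)\Big)\ge\frac{|B|}{p}\Big(\frac1{s^k}-\frac{kn}{p}\Big)>\frac1{8ks^{2k+1}}\ge\frac{k}{s^{5k}}. \tag{3}$$
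The last inequality uses $8k^2\le2^{3k-1}$.

On the other hand,
$$\prod_{j=0}^{k-1}1_T(x+jd)-\tau^k=\sum_{i=0}^{k-1}\tau^{k-1-i}f(x+id)\prod_{j<i}1_T(x+jd).$$
The $k+1$ forms in (1) are pairwise independent because $p>k$. Applying Lemma 4 to each of the $k$ terms bounds the left side of (3) by $k\|f\|_{U^k}$. Hence $\|f\|_{U^k}>s^{-5k}$.

**Step 2: a denser piece of $T$.** Apply Gowers' theorem with $\varepsilon=s^{-5k}$, so that $\beta=4/E$ and $p^\beta\ge n^{4/E}=M^4$. The resulting partition $\mathcal P$ has at most $p/M^4$ parts. Since $f$ has sum zero,
$$\sum_{P\in\mathcal P}\max\{f(P),0\}=\frac12\sum_{P\in\mathcal P}|f(P)|\ge\frac{2p}{E}\ge\sum_{P\in\mathcal P}\frac{|P|+M^4}{E}.$$
So some part $P=a+q[\ell]$ has $f(P)\ge(\ell+M^4)/E$. As $M\ge2E$ and $\tau+1/E\le2$, this gives
$$|T\cap P|\ge\Big(\tau+\frac1E\Big)\ell+2M^3\ge\Big(\tau+\frac1E\Big)(\ell+M). \tag{4}$$

**Step 3: repeating the piece.** The first inequality in (4) forces $\ell\ge2M^3$. Since $P\subset[p]$,
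$$qM^3\le q(\ell-1)<p<En\le M^2n .$$
Thus $qM\le n$, and the homogeneous progression $H'=uq[M]$ is contained in $H$.

The set $u(T\cap P)\subset ua+uq[\ell]$ is $D$-free, and hence $(D\cap H')$-free. By Lemma 2 and (4),
$$\alpha(D\cap H')\ge\frac{|T\cap P|}{\ell+M}\ge\tau+\frac1E\ge\alpha(D)+\frac1E .$$
This proves Proposition 3 and completes the proof of Theorem 1. ∎

**Remark.** Proposition 3 also gives [3, Theorem 5.1], in which the term $d$ in (1) is replaced by $\lambda d$ for a fixed positive integer $\lambda$. Run the iteration of Section 2 with $s=(\lambda+1)r$ and the classes $\{d:\lambda d\in A_i\}$. The absence of monochromatic configurations was used only to show that $\alpha(D)\ge1/s$. It now says that $\lambda D$ is $D$-free, so the same bound follows from Lemma 2 with $S=\lambda D$, $\ell=\lambda|H_{j+1}|$ and $m=|H_{j+1}|$. Hence $N\ge\lambda\,2^{E^{rE+2}}$ suffices, and this threshold is at most $\exp\exp(r^{O_{k,\lambda}(1)})$.
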